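\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\ev}{\mathbf e}
\newcommand{\ex}{\mathbf e_x}
\newcommand{\ez}{\mathbf e_z}
\newcommand{\eH}{\mathbf e_H}
\newcommand{\vH}{\mathbf v_H}
\newcommand{\vv}{\mathbf v}
\newcommand{\gv}{\mathbf g}
\newcommand{\kv}{\mathbf k}
\newcommand{\nv}{\mathbf n}
\newcommand{\bv}{\mathbf b}
\newcommand{\mv}{\mathbf m}
\newcommand{\Tv}{\mathbf T}
\newcommand{\Nv}{\mathbf N}
\newcommand{\Qv}{\mathbf Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}

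\title{A short proof for a short open space curve of unit width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bartels, Choy, Wu and Li recently found an open curve in $\R^3$ of width one
and length $3.905124162243593\ldots$, and showed that it is a strict local
minimizer within a three-parameter family. Their proof uses interval
arithmetic in eight variables and a machine-checked covering of the sphere by
512 triangles. We prove their theorem in full, including the thirty-decimal
enclosure of the length, without either tool. The width follows from the
topological Radon theorem and five elementary distance estimates. The
remaining assertions follow because half the length is the saddle value of an
explicit convex--concave function. The only numerical input is the
evaluation of explicit formulas at one point.
\end{abstract}

\section{Introduction}

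We begin with the problem and the work done on it so far, and then explain
what is new here.

The width $w(\gamma)$ of a curve $\gamma$ in $\R^3$ is the least distance
between two parallel planes that enclose it. Writing $L$ for length, one
would like to know
\[
 m_{\rm open}=\inf\{L(\gamma)/w(\gamma):\ \gamma \text{ rectifiable},\ w(\gamma)>0\}.
\]
The question goes back to Bellman~\cite{Bellman}. Its planar version was
solved by Zalgaller~\cite{ZalgallerPlanar}, and again by Adhikari and
Pitman~\cite{AP}. In space, Zalgaller~\cite{Zalgaller} proposed a candidate of
length about $3.9215$, and Ghomi~\cite{Ghomi} proved $m_{\rm open}\ge3.7669$.
Bartels, Choy, Wu and Li~\cite{BCWL} showed that Zalgaller's candidate has
width less than one, and constructed a shorter curve $\Gamma$ that does have
width one. They specify it as the stationary member of a \emph{joining family}
of curves in a small parameter box $\cB$. We recall both in
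Section~\ref{sec:curve}.

The proof in~\cite{BCWL}, the only one we know, is computer-assisted at each
stage. A Newton-type contraction in eight variables isolates the parameters.
An interval enclosure of the Hessian of an implicitly defined function gives
local minimality. The width is bounded below by three analytic estimates
together with about three thousand checks on 512 spherical triangles.

\paragraph{Our contribution.}
We give a new proof of the main theorem of~\cite{BCWL}.

\begin{theorem}\label{thm:main}
Every member of the joining family in $\cB$ has width one. Exactly one
member $\Gamma$ has stationary length, and
\begin{equation}\label{eq:result}
\begin{split}
3.905124162243593023905759435469&<L(\Gamma)\\
&<3.905124162243593023905759435470 .
\end{split}
\end{equation}
All other members in $\cB$ are longer, so $\Gamma$ is a strict local minimum
of $L/w$ in this three-parameter family. In particular
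$m_{\rm open}<3.905124162243594$.
\end{theorem}

There are two ideas. First, the length of a member is $2S$ for an explicit
function $S$ of three corner parameters and three tangent angles
(Section~\ref{sec:curve}). This function is convex in the former and concave
in the latter, and the joining equations say that it is maximal in the
angles. Existence, uniqueness, minimality and~\eqref{eq:result} then come
from one chain of inequalities (Section~\ref{sec:parameters}). Second, the
curve forms three edges of a curved tetrahedron whose disjoint faces are at
least $1$ apart. The topological Radon theorem turns this into a width bound
for all directions at once (Section~\ref{sec:width}).
Section~\ref{sec:repro} lists the arithmetic a reader has to repeat.

The curve, the family and the digits of the centre of $\cB$ are due to
\cite{BCWL}, and so are the formulas~\eqref{eq:cancel} and~\eqref{eq:gradx}, which we
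derive afresh. Keeping a curved edge at distance one from the opposite edge
of a tetrahedron is Zalgaller's construction principle~\cite{Zalgaller}.
Ghomi~\cite[\S5]{Ghomi} uses a tetrahedral structure on a convex hull to
compute a width. Theorems of Borsuk--Ulam type are a standard source of long
fibres~\cite{AKV}, and Dibble and Hoisington~\cite{DH} bound minimal width by
producing a long chord in every direction. Expressing length through tangents
and support points is the calibration method, used for a planar escape
problem in~\cite{TD}. We quote two general results: the topological Radon
theorem and the minimax theorem.

\section{Construction of the family and its length}\label{sec:curve}

The parameters are $\xx=(a,b,c)$, $\yy=(\phi,\eta,\alpha)$ and two further
numbers $z_0,u$. Put $h=\frac12\cot\eta$. The box $\cB$ consists of the
parameters for which each of the following eight numbers is within $10^{-10}$
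of the value shown:
\begin{equation}\label{eq:box}
\begin{array}{r@{\;}l@{\qquad}r@{\;}l}
a:&0.7124978889260254&\phi:&0.5323434101774462\\
b:&0.1273197867039577&h:&0.5672477790020362\\
c:&0.8231309666744696&\alpha:&0.2307732127386915\\
z_0:&0.4759161674352577&u:&0.4783812610165119 .
\end{array}
\end{equation}
Let $\hat\xx,\hat\yy$ be the values of $\xx,\yy$ at the centre. Let $\Omega$
be the product of the closed balls of radius $2\cdot10^{-10}$ about
$\hat\xx$ and $\hat\yy$. Its interior contains $(\xx,\yy)$ for every point
of $\cB$.

Table~\ref{tab:coarse} lists the central values of the quantities defined
below. Each is given by a short explicit formula whose radicands are at least
$p^2>0.009$. On $\Omega$ their gradients are below $10^4$; the most sensitive
entry, $\cot\psi_0=(a+b)/p$, has gradient about $10^3$. So the entries are
correct to within $10^{-4}$ on all of $\Omega$, and on all of $\cB$ for $E$
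and $\lambda$, which involve $z_0$. We use them without further comment.

\begin{table}[ht]
\centering\small
\caption{Values to four decimals}\label{tab:coarse}
\begin{tabular}{@{}llll@{}}
\toprule
$\sigma=1.0152$&$t=0.5764$&$p=0.0990$&$\beta=0.5122$\\
$s=0.6112$&$\ell_c=0.6244$&$\sin\eta=0.6612$&$\cos\eta=0.7502$\\
$d=0.8456$&$\mu=0.7636$&$\nu=0.6457$&$\Theta=0.2620$\\
$\psi_0=0.1174$&$\psi_1=1.8624$&$\cot\psi_0=8.4806$&$\cot\psi_1=-0.3001$\\
$\omega=2.1798$&$j=1.1688$&$\ell=0.4644$&$\lambda=0.1531$\\
\midrule
\multicolumn{2}{@{}l}{$\Nv_0=(0,\,0.6515,\,0.7586)$}&
\multicolumn{2}{l@{}}{$\Nv_1=(0.0363,\,0.7668,\,0.6409)$}\\
\multicolumn{2}{@{}l}{$\Tv_A=(-0.5720,\,-0.6222,\,0.5344)$}&
\multicolumn{2}{l@{}}{$\vH=(-0.5076,\,0.8616,\,0)$}\\
\multicolumn{2}{@{}l}{$Y=(0.4471,\,-0.2747,\,0.2630)$}&
\multicolumn{2}{l@{}}{$E=(0.3598,\,-0.3529,\,0.3616)$}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The corners and the central helix}
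Put $\sigma=\sqrt{4a^2-1}$, $t=(a-b)/\sigma$ and
\[
 A=(a,0,0),\quad B=(-b,-t,c),\quad C=(b,t,c),\quad D=(-a,0,0).
\]
The half-turn $R(x,y,z)=(-x,-y,z)$ exchanges $A$ with $D$ and $B$ with $C$.
With $p=\sqrt{t^2+c^2-1}$, $\beta=\arctan(t/c)-\arctan p$ and $s=\beta+p$,
\begin{equation}\label{eq:tc}
 t=\sin\beta+p\cos\beta,\qquad c=\cos\beta-p\sin\beta .
\end{equation}
Hence the end tangents of the helix
$H_c(\theta)=(b\theta/s,\sin\theta,\cos\theta)$, $|\theta|\le\beta$, reach
$B=H_c(-\beta)-pH_c'(-\beta)$ and $C=H_c(\beta)+pH_c'(\beta)$. The helix and
these two segments form the \emph{central part} $\cC$. It has length
$2\ell_c$, where $\ell_c=\sqrt{b^2+s^2}$.

\subsection{The outer helix}
Let $\eH=(\cos\phi,\sin\phi,0)$ and $\vH=(-\sin\phi,\cos\phi,0)$, and define
the orthonormal frame
\begin{align*}
 \Tv(\theta)&=-\cos\eta\,\eH+\sin\eta\,(\sin\theta\,\vH+\cos\theta\,\ez),&
 \nv(\theta)&=\cos\theta\,\vH-\sin\theta\,\ez,\\
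 \bv(\theta)&=\sin\eta\,\eH+\cos\eta\,(\sin\theta\,\vH+\cos\theta\,\ez).
\end{align*}
The helix
\[
 H(\theta)=z_0\ez-h\theta\,\eH-\tfrac12\nv(\theta),\qquad|\theta|\le\alpha,
\]
has speed $1/(2\sin\eta)$, unit tangent $\Tv$ and principal normal $\nv$. It
runs from $E=H(-\alpha)$ to $G=H(\alpha)$. We write $\Tv_\pm=\Tv(\pm\alpha)$.

\subsection{The cone and its unrolling}
Let $\vv=C-D$, $d=\sqrt{\norm\vv^2-1}$, $\mu=1/\norm\vv$ and $\nu=\mu d$.
Consider the cone with apex $D$ that is tangent to the unit sphere about $C$.
The inward unit normals of its tangent planes form the circle
$\{\norm\Nv=1,\ \ip\Nv\vv=1\}$, of radius $\nu$. The plane with normal $\Nv$
touches the cone along the direction $\gv=(\vv-\Nv)/d$. Put
$\kv=\gv\times\Nv$.

If $\ev$ is a unit vector with $p_\ev^2=d^2-\ip\vv\ev^2>0$, exactly two
tangent planes are parallel to $\ev$. Their normals are
\[
 \Nv^\pm(\ev)=\frac{\vv-\ip\vv\ev\ev\pm p_\ev\,\ev\times\vv}{1+p_\ev^2}.
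\]
The \emph{entry plane} has normal $\Nv_0=\Nv^-(\ex)$ and the \emph{exit plane}
has normal $\Nv_1=\Nv^+(\Tv_-)$. In the corresponding frames,
\begin{equation}\label{eq:psi}
 \ex=\cos\psi_0\,\gv_0-\sin\psi_0\,\kv_0,\qquad
 \Tv_-=\cos\psi_1\,\gv_1+\sin\psi_1\,\kv_1,
\end{equation}
where $\psi_0=\arccos(\ip\vv\ex/d)$ and $\psi_1=\arccos(\ip\vv{\Tv_-}/d)$.
Let $\Nv(\theta)$, $0\le\theta\le\Theta$, be the shorter arc of the circle
from $\Nv_0$ to $\Nv_1$, parametrized by angle. Thus
$\norm{\Nv_1-\Nv_0}=2\nu\sin(\Theta/2)$; the angle called $\Theta$
in~\cite{BCWL} is the negative of ours. Since $\ip{\Nv_1-\Nv_0}{\kv_0}<0$,
\begin{equation}\label{eq:frame}
 \Nv'=-\nu\kv,\qquad\gv'=\mu\kv,\qquad\kv'=-\mu\gv+\nu\Nv .
\end{equation}

The flat sector from $\ex$ to $\gv_0$, the cone from $\gv_0$ to $\gv_1$, and
the flat sector from $\gv_1$ to $\Tv_-$ form a surface with angle
\[
 \omega=\psi_0+\mu\Theta+\psi_1
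\]
at $D$. Unroll it into the exit plane. With $\chi=\psi_0+\mu\Theta$, the point
$A$ lands at
\begin{equation}\label{eq:Abar}
 \bar A=D+2a(\cos\chi\,\gv_1-\sin\chi\,\kv_1)
 =D+2a(\cos\omega\,\Tv_-+\sin\omega\,\Nv_1\times\Tv_-).
\end{equation}
The line $\bar A+\R\Tv_-$ has distance $j=2a\sin\omega$ from $D$. It meets
the exit generator at $Y=\bar A+\ell\,\Tv_-$, where
$\ell=2a\sin\chi/\sin\psi_1$. Rolled back, the segment $[\bar A,Y]$ becomes a
segment $[A,X]$ in the entry plane followed by a cone geodesic $F$ from $X$
to $Y$. The direction of $[A,X]$ is
$\Tv_A=\cos\omega\,\ex+\sin\omega\,\ex\times\Nv_0$.

The \emph{joining equations} are
\begin{equation}\label{eq:join}
 B=G+uH'(\alpha),\qquad \bar A\in E+\R\Tv_- .
\end{equation}
The second is stated in~\cite{BCWL} as two conditions: the line
$E+\R\Tv_-$ is tangent to the cone, and it passes through $A$ after
unrolling. The two forms agree on $\cB$. Indeed, tangency puts the line in
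one of the two tangent planes parallel to $\Tv_-$, and $E$ is at distance
more than $1$ from the one with normal $\Nv^-(\Tv_-)$.

When~\eqref{eq:join} holds, $E=Y+\lambda\Tv_-$ with $\lambda>0$, so the
\emph{arm}
\[
 \cA=[A,X]*F*[Y,E]*H*[G,B]
\]
is a $C^1$ curve; here $*$ denotes concatenation. The corresponding member of
the \emph{joining family} consists of $\cA$, then $\cC$, then $R\cA$ traversed
from $C$ to $D$.

\begin{proposition}\label{prop:length}
Every member has length $2S(\xx,\yy)$, where
\begin{equation}\label{eq:S}
\begin{split}
 S&=\ell_c+\ip{\Tv_+}B-\ip{\Tv_-}{\bar A}+\alpha\sin\eta\\
  &=\ell_c+\ip{\Tv_+}B+aT_{-,x}-2a\cos\omega+\alpha\sin\eta .
\end{split}
\end{equation}
\end{proposition}
\begin{proof}
The arm has length
$\ip{\Tv_-}{E-\bar A}+\alpha/\sin\eta+\ip{\Tv_+}{B-G}$, and
$\ip{\Tv_+}G-\ip{\Tv_-}E=2h\alpha\cos\eta=\alpha\cos^2\eta/\sin\eta$.
The second form follows from~\eqref{eq:Abar}.
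\end{proof}

The function $S$ does not involve $z_0$ or $u$. It is defined and smooth on
all of $\Omega$, whether or not the joining equations hold.

\section{Isolation of the parameters as a saddle point}\label{sec:parameters}

We write $\delta$ and $\delta^2$ for first and second derivatives along a
straight line in parameter space.

\subsection{First variation}
First fix $\xx$ and vary $\yy$. In the first form of~\eqref{eq:Abar} only
$\Theta$ changes, and~\eqref{eq:frame} gives
$\delta\bar A=-2a\nu\sin\chi\,\delta\Theta\,\Nv_1$. Differentiating
$\ip{\Nv_1}{\Tv_-}=0$ gives
$\nu\sin\psi_1\,\delta\Theta=\ip{\Nv_1}{\delta\Tv_-}$. Hence
\begin{equation}\label{eq:roll}
 \delta\bar A=-\ell\,\ip{\Nv_1}{\delta\Tv_-}\,\Nv_1 .
\end{equation}
This is orthogonal to $\Tv_-$, so
\begin{equation}\label{eq:grady}
 \delta S=\ip{\delta\Tv_+}B-\ip{\delta\Tv_-}{\bar A}+\delta(\alpha\sin\eta).
\end{equation}
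As $\delta\Tv_-\perp\Tv_-$, we may replace $\bar A$ by $Y$
in~\eqref{eq:grady}.

\begin{lemma}\label{lem:join}
For $(\xx,\yy)\in\Omega$, the joining equations have a solution $(z_0,u)$ if
and only if $\nabla_\yy S=0$. The solution is then
\begin{equation}\label{eq:uz}
 u=-\ip B\eH/h-\alpha,\qquad z_0=c-\tfrac12(\sin\alpha+u\cos\alpha).
\end{equation}
\end{lemma}
\begin{proof}
From the definitions,
\begin{gather*}
 \delta\Tv=(\delta\eta-\sin\theta\,\delta\phi)\,\bv
 +(\sin\eta\,\delta\theta-\cos\eta\cos\theta\,\delta\phi)\,\nv,\\
 \ip H\bv=\cos\eta\,(z_0\cos\theta-\tfrac12\theta),\qquad
 \ip H\nv=-\tfrac12-z_0\sin\theta .
\end{gather*}
Taking $\theta=\pm\alpha$ we find, for every $z_0$,
\begin{equation}\label{eq:cancel}
 \ip{\delta\Tv_+}G-\ip{\delta\Tv_-}E+\delta(\alpha\sin\eta)=0 .
\end{equation}
So $\delta S=\ip{\delta\Tv_+}{B-G}-\ip{\delta\Tv_-}{Y-E}$. Let
$\rho_+,\zeta_+$ be the components of $B-G$ along $\nv(\alpha),\bv(\alpha)$.
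Let $\rho_-,\zeta_-$ be those of $Y-E$ along $\nv(-\alpha),\bv(-\alpha)$. Then
\begin{gather*}
 S_\alpha=\sin\eta\,(\rho_++\rho_-),\qquad S_\eta=\zeta_+-\zeta_-,\\
 S_\phi=-\sin\alpha\,(\zeta_++\zeta_-)-\cos\eta\cos\alpha\,(\rho_+-\rho_-).
\end{gather*}
The joining equations hold for some $u$ exactly when all four components
vanish, and then $\nabla_\yy S=0$. Conversely, since $\bv(\alpha)$ is not
horizontal, we can choose $z_0$ so that $\zeta_+=0$. Then $\nabla_\yy S=0$
forces the other three components to vanish. Formula~\eqref{eq:uz} consists of
the $\eH$ and $\ez$ components of the first joining equation.
\end{proof}

Now fix $\yy$ and vary $\xx$. Then $\omega$ depends only on
$\vv=(a+b,t,c)$. Put $f=\ip\Nv{\delta\vv}$. Differentiating $\ip\Nv\vv=1$ and
using $\vv=\Nv+d\gv$ gives
\begin{equation}\label{eq:speed}
 \ip{\delta\gv}\Nv=-\ip{\delta\Nv}\gv=f/d .
\end{equation}
Parametrize the moving arc by $\tau\in[0,1]$, so that
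$\mu\Theta=\int_0^1\ip{\gv_\tau}\kv\,d\tau$. Integration by parts,
\eqref{eq:frame} and~\eqref{eq:speed} give
\[
 \delta(\mu\Theta)=\bigl[\ip{\delta\gv}\kv\bigr]_0^1
 -\int_0^1\ip{\delta\gv}{\kv_\tau}\,d\tau
 =\bigl[\ip{\delta\gv}\kv\bigr]_0^1-\mu\int_0^\Theta f\,d\theta .
\]
The left sides in~\eqref{eq:psi} are fixed, so
$\delta\psi_0=\ip{\delta\gv_0}{\kv_0}$ and
$\delta\psi_1=-\ip{\delta\gv_1}{\kv_1}$. These cancel the boundary terms:
\begin{equation}\label{eq:domega}
 \delta\omega=-\mu\int_0^\Theta f\,d\theta .
\end{equation}
Since $\Nv'=-\mu\,\vv\times\Nv$, we have $\Nv=\mu^2\vv+\mu\,\vv\times\Nv'$.
Therefore $j\,\delta\omega=-\ip\Qv{\delta\vv}$ with
\[
 \Qv=j\mu^2\bigl(\mu\Theta\,\vv+\vv\times(\Nv_1-\Nv_0)\bigr).
\]
Differentiating~\eqref{eq:tc} gives
\begin{equation}\label{eq:ds}
 \delta s=\cos\beta\,\delta t-\sin\beta\,\delta c,\qquad
 \delta\beta=-(\sin\beta\,\delta t+\cos\beta\,\delta c)/p .
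\end{equation}
Put $\Tv_c=(b,s\cos\beta,s\sin\beta)/\ell_c$ and
$\Lambda=T_{c,y}-T_{+,y}-Q_y$. Then~\eqref{eq:S} yields
\begin{equation}\label{eq:gradx}
\begin{aligned}
 S_a&=T_{-,x}-2\cos\omega-Q_x+\Lambda(4ab-1)/\sigma^3,\\
 S_b&=T_{c,x}-T_{+,x}-Q_x-\Lambda/\sigma,\\
 S_c&=T_{+,z}-T_{c,z}-Q_z .
\end{aligned}
\end{equation}
The vanishing of these three expressions is the stationarity system that
defines $\Gamma$ in~\cite{BCWL}. So, by Lemma~\ref{lem:join}, the stationary
members are the critical points of $S$.

\subsection{Second variation}
\begin{lemma}\label{lem:saddle}
Throughout $\Omega$, in the order of symmetric matrices,
\[
 D^2_\yy S\le-\tfrac1{10}I,\qquad
 D^2_\xx S\ge M=\begin{pmatrix}5.3&3.5&-2.6\\3.5&3.5&-4\\-2.6&-4&7\end{pmatrix}
 \ge\tfrac1{10}I .
\]
\end{lemma}
\begin{proof}
\emph{Concavity in $\yy$.} Freeze $B$ and $Y$ at the point considered, and let
\begin{align*}
 \Phi(\yy)&=\ip{\Tv_+}B-\ip{\Tv_-}Y+\alpha\sin\eta\\
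 &=\cos\eta\,\ip\eH{Y-B}
 +\sin\eta\,\bigl(\alpha+\sin\alpha\,\ip\vH{Y+B}+\cos\alpha\,\ip\ez{B-Y}\bigr).
\end{align*}
Differentiate~\eqref{eq:grady}, using~\eqref{eq:roll} and
$\ip{\delta^2\Tv_-}{Y-\bar A}=-\ell\norm{\delta\Tv_-}^2$. This gives
\[
 \delta^2S=\delta^2\Phi
 -\ell\bigl(\norm{\delta\Tv_-}^2-\ip{\Nv_1}{\delta\Tv_-}^2\bigr)\le\delta^2\Phi .
\]
The Hessian of $\Phi$ in $(\phi,\eta,\alpha)$ is, to within $0.001$ in each
entry,
\[
 \begin{pmatrix}-0.351&0.048&0.101\\0.048&-0.864&0\\0.101&0&-0.225\end{pmatrix}.
\]
By diagonal dominance it is at most $-0.12\,I$.

\emph{Convexity in $\xx$.} Treat $a,b,t,c$ as independent for now, so that
$\vv$ moves linearly. The only nonlinear terms in~\eqref{eq:S} are $\ell_c$
and $-2a\cos\omega$.

Write~\eqref{eq:domega} as $\delta\omega=-\int(f/d)\,dl$, where
$dl=\nu\,d\theta$ is arclength on the circle of normals. By~\eqref{eq:speed}
this circle moves with normal velocity $-f\gv/d$, and by~\eqref{eq:frame} its
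curvature vector is $\gv/d-\Nv$. Under this motion $dl$ grows at the relative
rate $f/d^2$ and $f$ changes at the rate $-f\ip\gv{\delta\vv}/d$. Also
$\delta d=f/d+\ip\gv{\delta\vv}$. The two ends of the arc stay orthogonal to
$\ex$ and $\Tv_-$, so by~\eqref{eq:psi} they slide outwards with speeds
$-f_i\cot\psi_i/d$, where $f_i=\ip{\Nv_i}{\delta\vv}$. Adding these
contributions,
\begin{equation}\label{eq:d2omega}
 d^2\,\delta^2\omega=f_0^2\cot\psi_0+f_1^2\cot\psi_1
 +2\int f\ip\gv{\delta\vv}\,dl .
\end{equation}
The arc has length $\nu\Theta<0.17$. Hence
$|f|\le\bar f:=|f_0|+0.17\norm{\delta\vv}$ on it, and
$|\delta\omega|\le0.201\bar f$. Also $2|f\ip\gv{\delta\vv}|\le\norm{\delta\vv}^2$
because $\gv\perp\Nv$, and $1.63<j/d^2<1.64$. Therefore
\begin{align*}
 \delta^2(-2a\cos\omega)
 &=j\,\delta^2\omega+2a\cos\omega\,(\delta\omega)^2
   +4\sin\omega\,\delta a\,\delta\omega\\
 &\ge\bigl(13.8f_0^2-0.5\bar f^2-0.28\norm{\delta\vv}^2\bigr)
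   -0.04\bar f^2-\bigl(0.1(\delta a)^2+1.1\bar f^2\bigr)\\
 &\ge-0.4\norm{\delta\vv}^2-0.1(\delta a)^2 .
\end{align*}
The last step uses $\bar f^2\le2f_0^2+0.058\norm{\delta\vv}^2$.
For the central part, \eqref{eq:ds} gives
\[
 \delta^2\ell_c=\frac s{p\,\ell_c}(\sin\beta\,\delta t+\cos\beta\,\delta c)^2
 +\frac{(s\,\delta b-b\,\delta s)^2}{\ell_c^3}.
\]
Restoring $t=(a-b)/\sigma$ adds the term $\Lambda\,\delta^2t$, where
$\Lambda\approx0.9375$. Numerically,
\begin{align*}
 \delta t&\approx-0.6090\,\delta a-0.9850\,\delta b,\qquad
 \Lambda\,\delta^2t\approx5.192(\delta a)^2+5.107\,\delta a\,\delta b,\\
 \delta^2\ell_c&\approx9.886\,(0.2985\,\delta a+0.4828\,\delta b-0.8717\,\delta c)^2\\
 &\quad+4.109\,(0.0676\,\delta a+0.7206\,\delta b+0.0624\,\delta c)^2 .
\end{align*}
So $\delta^2S\ge\Lambda\,\delta^2t+\delta^2\ell_c-0.4\norm{\delta\vv}^2-0.1(\delta a)^2$,
and the matrix of this quadratic form is, to within $0.01$ in each entry,
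\[
 \begin{pmatrix}5.44&3.54&-2.55\\3.54&3.65&-3.98\\-2.55&-3.98&7.13\end{pmatrix}.
\]
It exceeds $M$ by a diagonally dominant matrix with positive diagonal.
Finally, the leading minors of $M-\frac1{10}I$ are $5.2$, $5.43$ and $4.083$.
\end{proof}

\subsection{The exact root and its length}
Table~\ref{tab:fine} evaluates~\eqref{eq:S} at the centre. Substituting its
entries in~\eqref{eq:gradx} and~\eqref{eq:grady} gives, to within $10^{-18}$
in each component,
\begin{equation}\label{eq:residual}
\begin{aligned}
 \mathbf r_\xx:=\nabla_\xx S(\hat\xx,\hat\yy)&=(-1.75,\,-2.70,\,3.76)\cdot10^{-16},\\
 \mathbf r_\yy:=\nabla_\yy S(\hat\xx,\hat\yy)&=(-0.21,\,-0.16,\,-0.20)\cdot10^{-16}.
\end{aligned}
\end{equation}

\begin{table}[ht]
\centering\small
\caption{Values at $(\hat\xx,\hat\yy)$, with error below one unit in the last
place}\label{tab:fine}
\begin{tabular}{@{}lr@{}}
\toprule
$t$&$0.576421\,624427\,896746\,038595\,851463\,932$\\
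$p$&$0.099027\,659805\,440388\,489360\,441943\,252$\\
$s$&$0.611235\,240766\,834540\,033869\,889424\,914$\\
$\ell_c$&$0.624354\,745030\,124258\,727762\,791485\,770$\\
$\sin\eta$&$0.661240\,286983\,891481\,026008\,920961\,888$\\
$T_{-,x}$&$-0.569599\,753952\,049461\,116968\,870197\,519$\\
$T_{-,y}$&$-0.511070\,115529\,496975\,358199\,587530\,451$\\
$T_{+,x}$&$-0.723130\,425747\,437145\,561266\,236790\,353$\\
$T_{+,y}$&$-0.250437\,477322\,981681\,834557\,731140\,007$\\
$T_{\pm,z}$&$0.643710\,693798\,410753\,762966\,806128\,841$\\
$\ip{\Tv_+}B$&$0.766284\,594706\,422821\,100079\,051977\,874$\\
$\norm\vv$&$1.309618\,343528\,789132\,384992\,793703\,073$\\
$\ip\vv{\Tv_-}$&$-0.243093\,601948\,506617\,374271\,883603\,159$\\
$\Theta$&$0.261980\,389275\,168143\,320649\,128621\,724$\\
$\cos\omega$&$-0.572047\,181373\,456027\,526456\,159520\,907$\\
$\hat S=S(\hat\xx,\hat\yy)$&$1.952562\,081121\,796511\,952879\,717734\,562$\\
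\bottomrule
\end{tabular}

\medskip
\begin{tabular}{@{}lrrr@{}}
\toprule
$\Nv_0$&$0$&$0.6515449964836965322$&$0.7586099904147452457$\\
$\Nv_1$&$0.0362917342211427895$&$0.7667747676580730748$&$0.6408895113123087980$\\
$\bar A$&$0.7115546203413890738$&$-0.0373737283346966771$&$-0.0359252303502151292$\\
$\Qv$&$0.0036078275161213198$&$0.1663130360509793383$&$0.1639064634455912342$\\
$\Tv_c$&$0.2039221896164410430$&$0.8533484874994360295$&$0.4798042303528191438$\\
\bottomrule
\end{tabular}
\end{table}

By the minimax theorem, a continuous convex--concave function on a product of
two compact convex sets has a saddle point~\cite[Cor.~37.6.2]{Rockafellar}. So
there is $(\xx_*,\yy_*)\in\Omega$ with
$S(\xx_*,\yy)\le S_*:=S(\xx_*,\yy_*)\le S(\xx,\yy_*)$ for all
$(\xx,\yy)\in\Omega$. Put $\Delta\xx=\xx_*-\hat\xx$ and
$\Delta\yy=\yy_*-\hat\yy$. Taylor's formula and Lemma~\ref{lem:saddle} give
\begin{equation}\label{eq:chain}
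\begin{split}
 \hat S+\ip{\mathbf r_\xx}{\Delta\xx}+\tfrac12\ip{\Delta\xx}{M\Delta\xx}
 &\le S(\xx_*,\hat\yy)\le S_*\le S(\hat\xx,\yy_*)\\
 &\le\hat S+\ip{\mathbf r_\yy}{\Delta\yy}-\tfrac1{20}\norm{\Delta\yy}^2 .
\end{split}
\end{equation}
Comparing the two ends,
\[
 \norm{(\Delta\xx,\Delta\yy)}\le20\norm{(\mathbf r_\xx,\mathbf r_\yy)}<2\cdot10^{-14}.
\]
The saddle point is therefore interior to $\Omega$, so it is a critical point.
By Lemma~\ref{lem:saddle} there is no other critical point in $\Omega$. At
$(\hat\xx,\hat\yy)$, formula~\eqref{eq:uz} returns the values of $u$ and $z_0$
in~\eqref{eq:box} to within $10^{-15}$. At $(\xx_*,\yy_*)$ it therefore returns
them to within $10^{-12}$. So $\cB$ contains exactly one stationary member
$\Gamma$. It lies in the interior of $\cB$, and $L(\Gamma)=2S_*$.

Now minimize the left end of~\eqref{eq:chain} over $\Delta\xx$ and maximize the
right end over $\Delta\yy$:
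\[
 2\hat S-\ip{\mathbf r_\xx}{M^{-1}\mathbf r_\xx}\le L(\Gamma)
 \le2\hat S+10\norm{\mathbf r_\yy}^2,\qquad
 M^{-1}=\frac1{8.44}\begin{pmatrix}8.5&-14.1&-4.9\\-14.1&30.34&12.1\\-4.9&12.1&6.3\end{pmatrix}.
\]
By~\eqref{eq:residual}, the two corrections are less than $3\cdot10^{-32}$ and
$2\cdot10^{-32}$. Table~\ref{tab:fine} then gives
\[
 \bigl|L(\Gamma)-3.905124\,162243\,593023\,905759\,435469\,1\bigr|<5\cdot10^{-32},
\]
which implies~\eqref{eq:result}.

\subsection{Strict minimality within the family}
Since $D^2_\yy S$ is invertible, Lemma~\ref{lem:join} and the implicit function
theorem show that the family is smoothly parametrized by $\xx$ near $\Gamma$.
Along it, the gradient of the length is $2\nabla_\xx S$.

Let $(\xx,\yy)$ describe any member in $\cB$. By Lemmas~\ref{lem:join}
and~\ref{lem:saddle}, $\yy$ is the unique maximizer of $S(\xx,\cdot)$. Hence
\[
 L=2S(\xx,\yy)\ge2S(\xx,\yy_*)\ge L(\Gamma)+\tfrac1{10}\norm{\xx-\xx_*}^2 ,
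\]
and $\xx=\xx_*$ only for $\Gamma$ itself. To prove Theorem~\ref{thm:main} it
remains to show that every member in $\cB$ has width one.

\section{The width in all directions}\label{sec:width}

Fix a member in $\cB$ and let $K$ be its convex hull. We exhibit a slab of
thickness one containing $K$, and then a chord of $K$ of length at least one
in every direction. All we need to know about the arm is how it bends. Split
it at $E$ into $\cA_1$, from $A$ to $E$, and $\cA_2$, from $E$ to $B$.
\begin{itemize}
\item[(B1)] $\cA_1$ has length $\ell+\lambda<0.62$. Its curvature vector is
$\kappa\Nv$ with $0\le\kappa<0.73$, where $\Nv$ is a unit vector and
$\norm{\Nv-\Nv_0}<0.17$.
\item[(B2)] The curvature vector of $\cA_2$ is a nonnegative multiple of
$\nv(\theta)$ with $|\theta|\le\alpha$, and $\norm{\nv(\theta)-\vH}<0.24$.
\end{itemize}
Only the bound on $\kappa$ needs comment. Suppose that $F$, at distance $r$
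from $D$, makes the angle $\psi$ with the generator. Then $\theta$ changes at
the rate $\sin\psi/(\mu r)$, so~\eqref{eq:frame} gives
$\kappa=d\sin^2\psi/r\le d/j<0.73$.

\subsection{A containing slab}
The height $z$ increases along $\cA_1$, because $\Tv_A$ and all the vectors
$\Nv$ in (B1) point upwards. It increases along $\cA_2$, because
$\Tv(\theta)$ points upwards. So $0\le z\le c$ on both arms, while
$c\le z\le1$ on $\cC$. Thus $w\le1$.

\subsection{A curved tetrahedron}
The topological Radon theorem of Bajm\'oczy and B\'ar\'any~\cite{BB} says that
for every continuous map from a tetrahedron to the plane, some two disjoint
faces have intersecting images. Vertices and edges count as faces.

\begin{lemma}\label{lem:radon}
Let $\varphi$ be a continuous map from a tetrahedron into a compact set
$K\subset\R^3$. If the images of any two disjoint faces are at distance at
least $1$, then $K$ has width at least $1$.
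\end{lemma}
\begin{proof}
Given a unit vector $\ev$, compose $\varphi$ with the orthogonal projection
along $\ev$. We obtain points $P,P'$ in the images of two disjoint faces such
that $P-P'$ is parallel to $\ev$. Then $|\ip\ev{P-P'}|=\norm{P-P'}\ge1$.
\end{proof}

Define $\varphi$ on a tetrahedron $1234$ as follows. The vertices go to
$A,B,C,D$. The edges $12$, $23$, $34$ go to $\cA$, $\cC$, $R\cA$, and the other
three edges are mapped affinely. On the triangle $124$, let $\varphi$ be affine
on each segment from $4$ to the opposite edge. On $134$ do the same from the
vertex $1$. On $123$ and $234$, send the centre to $A$ and $D$ respectively,
and extend affinely along the segments from the centre to the boundary. Extend
to the solid tetrahedron in the same way, sending its centre to $A$.

Then $\varphi$ is a continuous map into $K$, and
\[
 \varphi(124)=\bigcup_{P\in\cA}[D,P],\qquad
 \varphi(123)\subset\conv(\cA\cup\cC).
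\]
Any two disjoint faces lie in two complementary faces. Of the seven
complementary pairs, $2|134$ and $1|234$ are the half-turn images of $3|124$
and $4|123$. So $w\ge1$ follows from five estimates.

\subsection{Five distance estimates}

\paragraph{The edges $[A,C]$ and $[B,D]$.}
They lie in the planes $x+\sigma y=\pm a$, whose distance is
$2a/\sqrt{1+\sigma^2}=1$.

\paragraph{The edges $\cC$ and $[A,D]$.}
The curve $\cC$ lies on the cylinder $y^2+z^2=1$ and on two lines tangent to
it, and $[A,D]$ lies on its axis.

\paragraph{The two arms.}
Prolong $H$ along its end tangents, at constant speed, to a curve
\[
 \tilde H(\theta)=z_0\ez-h\theta\,\eH+\xi(\theta),\qquad
 \xi(\theta)\perp\eH,\quad\theta\in\R .
\]
The curve $\xi$ has speed $\frac12$ and satisfies $R\xi(-\theta)=-\xi(\theta)$.
Moreover $\norm\xi^2=\frac14+\tau^2\sin^2\eta$, where $\tau$ is the arclength
along $\tilde H$ to the piece $H$. Since $h>\frac12$, the parallelogram law
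gives
\begin{align*}
 \norm{\tilde H(\theta)-R\tilde H(-\theta')}^2
 &=h^2(\theta-\theta')^2+\norm{\xi(\theta)+\xi(\theta')}^2\\
 &\ge(h^2-\tfrac14)(\theta-\theta')^2+2\norm{\xi(\theta)}^2+2\norm{\xi(\theta')}^2\\
 &\ge1+0.87(\tau^2+\tau'^2).
\end{align*}
All of $\cA_2$ lies on $\tilde H$. By (B1), the point of $\cA_1$ at arclength
$\tau$ before $E$ is within $0.365\,\tau^2$ of the point $E-\tau\Tv_-$ of
$\tilde H$. Given $P,P'\in\cA$, let $q$ be the sum of $\tau^2$ over those of the
two points that lie on $\cA_1$. Then $q\le2\cdot0.62^2<0.77$, so
$(1+0.365q)^2\le1+0.87q$, and
\[
 \norm{P-RP'}\ge\sqrt{1+0.87q}-0.365q\ge1 .
\]

\paragraph{The vertex $C$ and the segments $[D,P]$, $P\in\cA$.}
It suffices to find for each $P$ a vector $\mv\ne0$ with $\ip\mv{P-D}\le0$ and
$\ip\mv{C-D}\ge\norm\mv$. Each point of $\cA_1$ lies in a tangent plane of the
cone, and the normal of that plane will do. For $\cA_2$ take $\mv=(11,86,51)$.
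Then
\[
 \norm\mv<100.6<\ip\mv{C-D},\quad\ip\mv{E-D}<-0.09,\quad
 \ip\mv{B-D}<-1,\quad\ip\mv\vH>68 .
\]
By the last inequality and (B2), $\ip\mv{P-D}$ is a convex function of
arclength on $\cA_2$. It is negative at both ends, hence throughout.

\paragraph{The vertex $D$ and $\conv(\cA\cup\cC)$.}
Take $\mv=(7,-1,7)$, so that $\norm\mv<9.95$. The function $\ip\mv{P-D}$
exceeds $9.97$ at $A$, $B$ and $C$. It increases along $\cA_1$ by (B1), since
$\ip\mv{\Tv_A}>0.35$ and $\ip\mv{\Nv_0}>4.6$. It is concave along $\cA_2$ by
(B2), since $\ip\mv\vH<-4.4$. It is concave along $\cC$, whose curvature vector
is a nonnegative multiple of $-(0,\sin\theta,\cos\theta)$ with
$|\theta|\le\beta$. So it exceeds $\norm\mv$ on $\cA\cup\cC$, and hence on the
convex hull.

\medskip
Lemma~\ref{lem:radon} now gives $w\ge1$. Thus $w=1$ for every member in $\cB$,
and Theorem~\ref{thm:main} is proved.\qed

\section{Reproducibility and scope of the conclusion}\label{sec:repro}

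Every number above is the value of a displayed formula, or of one of its
derivatives, at the point~\eqref{eq:box}. Four or five digits suffice for
Lemma~\ref{lem:saddle} and for all of Section~\ref{sec:width}. Higher precision
is used in two places only. The gradient~\eqref{eq:residual} is needed to
eighteen decimals, and the single value $\hat S$ to the accuracy that
\eqref{eq:result} itself demands. The long entries of Table~\ref{tab:fine} were
worked out longhand in fixed-point arithmetic with 36 places, using power
series for the trigonometric functions. They can be reproduced with any
multiple-precision calculator. No program or formal proof accompanies this
paper, and none of the certificates of~\cite{BCWL} is used.

As in~\cite{BCWL}, minimality is proved only within the joining family. The
conjecture made there, that $\Gamma$ is shortest among all curves of width one,
is not addressed here.

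\end{document}
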